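\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{Def}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ceff}{c_{\mathrm{eff}}}
\DeclareMathOperator{\tr}{tr}

\title{The extended Haagerup subfactor at central charge eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no strongly rational vertex operator algebra of central charge $8$ has the modular data of the centre of the extended Haagerup subfactor. No unitarity or positivity is assumed. A realisation therefore needs central charge at least $16$, whereas the Haagerup subfactor is realised at $8$. The obstruction comes from vector-valued cusp forms of weight $6$, which control how the weight one Lie algebra acts on the modules. We also treat the non-unitary Galois conjugates at effective central charge $8$. If the ground state is nondegenerate, just one candidate survives: it has $c=-16$ and weight one Lie algebra $\fsl_4\oplus\bbC$.
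\end{abstract}

\maketitle

\section{Introduction}

It is an old hope that every finite depth subfactor comes from conformal field theory \cite{JMS}. A precise version asks that the centre of each unitary fusion category be the category of modules of a strongly rational vertex operator algebra. The natural test cases are the subfactors which were discovered by classification, and above all the Haagerup and extended Haagerup subfactors.

The Haagerup subfactor has now passed this test. Evans and Gannon \cite{EG} found two possible character vectors for it at $c=8$, the smallest central charge its modular data allows. Vertex operator algebras of central charge $8$ with the right module category were constructed in 2026; see Huang \cite{Hua26}, Arhancet \cite{Arh} and Dong--Jiao--Xu \cite{DJX}. Non-unitary relatives of the Haagerup centre are realised in an infinite family by Evans--Riesen \cite{ER}.

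This leaves the extended Haagerup subfactor \cite{BMPS}. It gives rise to four Morita equivalent fusion categories \cite{GMPPS}, whose common centre we call $\cZ$. Gannon and Morrison \cite{GM} determined the modular data of $\cZ$ and reported four character vectors at $c=8$. Each shares four components with the $A_4\oplus A_4$ lattice theory. They proposed on this evidence that $\cZ$ is realised by an extension of an orbifold of that theory, and suggested that this might be easier to reach than the Haagerup realisation.

We show that there is no realisation at $c=8$, of this or any other kind. Our main result, Theorem \ref{thm:main}, says that \emph{a strongly rational vertex operator algebra with the modular data of $\cZ$ has central charge at least $16$.} In particular $\cZ$ is not the module category of a strongly rational conformal subalgebra of the $E_8$ lattice theory. In this sense the Haagerup categories are symmetries of that theory, and the extended Haagerup categories are not.

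The proof has two steps. In Section \ref{sec:characters} we list the possible character vectors. There turn out to be twelve cases to consider, eight of which were passed over in \cite{GM}. In Section \ref{sec:endgame} we show that none of them is compatible with an action of the Lie algebra $V_1$. For this we use trace identities of the kind Schellekens \cite{Sch} and Dong--Mason \cite{DMh} used for holomorphic theories. Studying $V_1$ through vector-valued forms is a step proposed, but not carried out, in \cite[\S10.1]{GM}. We obtain the identities by pairing with forms of complementary weight, a device familiar from \cite{Bor}. Given the tables in \cite{GM}, everything can be checked by hand.

The same method says where else to look. In Section \ref{sec:galois} we consider the Galois conjugates of $\cZ$ at effective central charge $8$, assuming a nondegenerate ground state. Theorem \ref{thm:galois} leaves a single candidate, with $c=-16$.

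These results do not settle the existence question. We do not construct any extended Haagerup vertex operator algebra, and we neither exclude $c\ge16$ nor decide whether the candidate at $c=-16$ exists.

\section{Background}

We write $q=e^{2\pi i\tau}$ and $\xi_m=e^{2\pi i/m}$. The Eisenstein series $E_2$, $E_4$ have constant term $1$.

\subsection{Vertex operator algebras}

A vertex operator algebra $V$ is \emph{strongly rational} if it is simple, self-contragredient, rational and $C_2$-cofinite, and $V=\bbC\mathbf 1\oplus V_1\oplus V_2\oplus\cdots$. Write $M_x$ for its irreducible modules, $h_x$ for their lowest weights, and $\chi_x=\tr_{M_x}q^{L_0-c/24}$ for their characters. Put $h_{\min}=\min_x h_x$ and $\ceff=c-24h_{\min}$. The \emph{ground state is nondegenerate} if $\bigoplus_x(M_x)_{h_{\min}}$ has dimension one.

For $X,Y\in V_1$, define $\kappa(X,Y)$ by $X_1Y=\kappa(X,Y)\mathbf 1$. We write $o(X)$ for the zero mode of $X$, and $K$ for the Killing form of $V_1$. We need the following standard facts.

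\begin{prop}\label{prop:standard}
Let $V$ be strongly rational.
\begin{enumerate}[(a)]
\item \cite{Zhu} If $v\in V$ has weight $w$ for Zhu's grading $L[0]$, the functions $Z_x(v)=\tr_{M_x}o(v)q^{L_0-c/24}$ transform with weight $w$ under a representation of $SL(2,\bbZ)$ which does not depend on $v$. We write $S^V$ for the matrix of $\tau\mapsto-1/\tau$.
\item \cite[Proposition 4.3.5]{Zhu} For $X,Y\in V_1$ the vector $X[-1]Y$ has $L[0]$-weight $2$, and
\[ \tr_{M_x}o(X)o(Y)q^{L_0-c/24}=Z_x(X[-1]Y)+\tfrac1{12}\kappa(X,Y)E_2\,\chi_x. \]
\item \cite{Hua08,DLN} The $V$-modules form a modular tensor category with twists $e^{2\pi ih_x}$. Its normalised $S$-matrix is $S^V$ up to sign, and $(S^V)^2$ sends each module to its contragredient.
\item \cite{DMe,DMi} The Lie algebra $V_1$ is reductive, and $\kappa$ is nondegenerate and invariant. Each simple ideal has a positive integer level $k$, and on that ideal $K=(2h^\vee/k)\kappa$, where $h^\vee$ is the dual Coxeter number.
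\end{enumerate}
\end{prop}

\subsection{The modular data}

We recall what we need from \cite[\S9]{GM}. The category $\cZ$ has $22$ simple objects. Six have trivial twist: the unit $\omega_0$, and $\omega_1,\omega_2,\alpha_1,\alpha_2,\alpha_3$. Four more, $\beta_1,\dots,\beta_4$, have twists $\xi_5^j$. The remaining twelve have twists $\xi_{13}^l$, and we label them by $l=1,\dots,12$. They fall into three groups, called $\gamma,\delta,\epsilon$ in \cite{GM}. We record the group by
\[ e(l)=0 \text{ for } l\in\{4,6,7,9\},\qquad e(l)=1\text{ for } l\in\{2,3,10,11\},\qquad e(l)=2\text{ for } l\in\{1,5,8,12\}. \]
Put $\varsigma_l=1$ if $e(l)=0$, and $\varsigma_l=-1$ otherwise.

The matrix $T$ is the diagonal matrix of twists. The matrix $S$ is real and symmetric, and $S^2=(ST)^3=I$. With subscripts read mod $3$,
\begin{equation}\label{eq:rows}
S_{\omega_i\omega_j}=u_{i+j},\qquad S_{\omega_i\alpha_j}=S_{\omega_i\beta_j}=\tfrac15,\qquad S_{\omega_i l}=\varsigma_l\,v_{i+e(l)},\qquad S_{\alpha_i l}=0 .
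\end{equation}
Here the $u_i$ are positive with sum $2/5$, and $(v_0,v_1,v_2)\approx(0.310,-0.225,-0.085)$ has sum $0$.

A \emph{form of weight $w$} will mean a holomorphic $\bbC^{22}$-valued function with $F(\tau+1)=TF(\tau)$ and $F(-1/\tau)=\tau^wSF(\tau)$, which is bounded at $i\infty$. It is a \emph{cusp form} if its constant terms vanish. We name its coefficients by
\[ F_{\omega_j}=\sum_n a_j(n)q^n,\qquad F_{\beta_j}=\sum_{N\equiv j\ (5)}b_Nq^{N/5},\qquad F_l=\sum_{N\equiv l\ (13)}f_Nq^{N/13}, \]
and put $\tilde a_j(n)=a_j(n)-\frac13\sum_ia_i(n)$.

The representation generated by $S$ and $T$ is $\rho_{13}\oplus\rho_5\oplus1\oplus1\oplus1$. Here $\rho_{13}$ is irreducible of dimension $14$ and conductor $13$, and $\rho_5$ is irreducible of dimension $5$ and conductor $5$. The $\rho_{13}$-part of $F$ has coordinates
\begin{equation}\label{eq:Q}
(F_{\omega_0}-F_{\omega_2},\,-F_1,-F_2,F_3,F_4,-F_5,-F_6,F_7,-F_8,-F_9,F_{10},-F_{11},-F_{12},\,F_{\omega_1}-F_{\omega_2}),
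\end{equation}
and the $\rho_5$-part has coordinates $(\sum F_{\omega_j}-\sum F_{\alpha_j},-F_{\beta_1},\dots,-F_{\beta_4})$. The differences $F_{\alpha_i}-F_{\alpha_j}$ and the sum $\sum F_{\omega_j}+\sum F_{\alpha_j}$ are scalar modular forms of level one.

\begin{Def}
For $d\in\{0,1,2\}$, let $\Sigma_d$ be the diagonal matrix of the signs of the entries $S_{\omega_dx}$. A strongly rational $V$ has \emph{type $d$} if its irreducible modules can be labelled so that $V=M_{\omega_{2d}}$, $e^{2\pi ih_x}=T_{xx}$ and $S^V=\Sigma_dS\Sigma_d$.
\end{Def}

Since $\Sigma_0=I$, type $0$ means that $V$ has the modular data of $\cZ$.

\begin{lem}
If the category of $V$-modules is ribbon equivalent to $\cZ$, then $V$ has type $0$. If it is ribbon equivalent to a Galois conjugate of $\cZ$, then $V$ has type $0$, $1$ or $2$.
\end{lem}

\begin{proof}
The group $\mathrm{Gal}(\bbQ[\xi_{65}]/\bbQ)$ is the product of the subgroup fixing all dimensions and the subgroup of order $3$ generated by $\xi_{65}\mapsto\xi_{65}^{16}$. Conjugating by the first subgroup preserves the dimensions and the induction matrices. These are the only input to the computation in \cite{GM}, so the modular data is unchanged up to relabelling.

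Now let $\sigma$ have order $3$. The Galois symmetry \cite[\S2.2]{GM} gives a permutation $x\mapsto x^\sigma$ and signs $\epsilon(x)$ with
\[ \sigma^2(S_{xy})=\epsilon(x)\epsilon(y)S_{x^\sigma y^\sigma},\qquad \sigma^2(T_{xx})=T_{x^\sigma x^\sigma}. \]
This permutation cycles the $\omega_j$, on which the signs are $+1$. Row $\omega_0^\sigma$ of $\sigma^2(S)$ equals row $\omega_0$ of $S$, so it is positive. Relabel by $x\mapsto x^\sigma$. The positive row gets a label $\omega_d$, the unit gets the label $\omega_{2d}$, and positivity identifies the signs with $\Sigma_d$.

In every case, evaluating $\chi(-1/\tau)=S^V\chi(\tau)$ at $\tau=i$ in the positive row fixes the sign in Proposition \ref{prop:standard}(c).
\end{proof}

\section{Basic lemmas}

Throughout this section $V$ has type $d$.

\begin{lem}\label{lem:growth}
We have $h_{\min}=h_{\omega_d}$, and $\ceff$ is a positive multiple of $8$. If $\ceff=8$, then $F=\eta^8\Sigma_d\chi$ is a form of weight $4$, and its vector $\mathbf y$ of constant terms satisfies $\Sigma_dS\mathbf y\ge0$ entrywise.
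\end{lem}

\begin{proof}
Row $\omega_d$ of $S^V$ is positive, so there is a constant $C$ such that for all $t>0$
\[ \chi_x(it)=\sum_zS^V_{xz}\chi_z(i/t)\le C\sum_zS^V_{\omega_dz}\chi_z(i/t)=C\chi_{\omega_d}(it). \]
Letting $t\to\infty$ gives $h_x\ge h_{\omega_d}$. Note that $h_{\omega_d}$ is an integer.

In Zhu's representation, $\tau\mapsto\tau+1$ acts by $e^{-2\pi ic/24}T$. Since $(ST)^3=S^2$, it follows that $c\in8\bbZ$, and so $\ceff\in8\bbZ$. If $\ceff\le0$, the characters would be modular functions holomorphic at every cusp, hence constant. They are not, since $\chi_{\beta_1}\ne0$ has non-integral exponents.

If $\ceff=8$, then $\eta^8$ cancels both the pole and the scalar $e^{-2\pi ic/24}$, so $F$ is a form of weight $4$. Finally $S^V\chi(it)=\chi(i/t)\ge0$, and the leading term as $t\to\infty$ gives the inequality.
\end{proof}

For an $L_0$-eigenspace $N$ in some $M_x$, write $m_N(X,Y)=\tr_No(X)o(Y)$.

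\begin{lem}\label{lem:lie}
Let $n=\dim N$, let $\fk$ be an ideal of $V_1$, and let $\lambda\ne0$ be a rational number.
\begin{enumerate}[(a)]
\item $V_1$ acts on $N$ through $\fso_n$ or $\fsp_n$. Hence $m_N=0$ if $n\le1$. If $n$ is $2$ or $3$, the kernel of the action has codimension $0$, $1$ or $3$.
\item If $m_N=\lambda\kappa$ on $\fk\times V_1$, then $\fk$ acts faithfully on $N$.
\item If $K=\lambda\kappa$ on $\fk\times V_1$, then $\fk$ is semisimple, and each of its simple ideals satisfies $2h^\vee=\lambda k$. In particular $\fk=0$ if $\lambda<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $S^2=I$, each $M_x$ is self-contragredient. It thus has a nondegenerate invariant bilinear form, which is unique up to scale and so is symmetric or skew. The form is nondegenerate on $N$. The operators $o(X)$ are skew-adjoint for it, because $L_1V_1=0$. For $n=2,3$ the image of $V_1$ is a reductive Lie algebra contained in a copy of $\fsl_2$, and so has dimension $0$, $1$ or $3$. This proves (a).

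Part (b) follows from the nondegeneracy of $\kappa$. For (c), a central element of $V_1$ lying in $\fk$ is in the radical of $K$, hence of $\kappa$, and so is zero. Now apply Proposition \ref{prop:standard}(d).
\end{proof}

\begin{lem}\label{lem:G}
Suppose $\ceff=8$ and the ground state is nondegenerate. For $X,Y\in V_1$, the vector
\[ G=\eta^8\,\Sigma_d\bigl(\tr_{M_x}o(X)o(Y)q^{L_0-c/24}\bigr)_x-\frac{\kappa(X,Y)}4\,q\frac{dF}{dq} \]
is a cusp form of weight $6$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:standard}(b),
\[ G=\eta^8\Sigma_dZ(X[-1]Y)-\frac{\kappa(X,Y)}4\Bigl(q\frac{d}{dq}-\frac{E_2}3\Bigr)F, \]
and both terms transform with weight $6$. The constant terms of $G$ are traces over spaces of dimension at most one. They vanish by Lemma \ref{lem:lie}(a).
\end{proof}

Finally we need a pairing. Let $x\mapsto x^*$ fix each $\omega_j$ and $\alpha_j$, and send $\beta_j\mapsto\beta_{5-j}$ and $l\mapsto13-l$.

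\begin{lem}\label{lem:pairing}
If $G$ is a cusp form of weight $6$ and $F$ is a form of weight $8$, then $\sum_xG_xF_{x^*}=0$.
\end{lem}

\begin{proof}
Consider $\sigma:\xi_{65}\mapsto\xi_{65}^8$. As $8$ is a cube mod $13$, it fixes the dimensions, so all its Galois signs are $+1$. It fixes the rows $\omega_j$ and $\alpha_j$ of $S$. Also $\sigma^2$ is complex conjugation. Its Galois permutation is therefore $x\mapsto x^*$, and $S_{x^*y^*}=S_{xy}$ and $T_{x^*x^*}=T_{xx}^{-1}$. So the sum is a scalar cusp form of level one and weight $14$, and there are none.
\end{proof}

\section{Forms of weight 4 and 6}

In \cite[\S10.2]{GM}, free generators over $\bbC[J]$ are given for the weakly holomorphic functions attached to $\rho_{13}$ and $\rho_5$, twisted by the multiplier of $\eta^{-8}$ or of $\eta^{-16}$. They are the columns of matrices $\Xi=q^\Lambda(I+\Xi_1q+\cdots)$, written in the coordinates of \eqref{eq:Q}. We call these the $c=8$ and $c=16$ tables.

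For a form $F$ of weight $4$, put
\[ p=a_0(0)-a_2(0),\qquad r=a_1(0)-a_2(0), \]
and let $y$ be the constant term of $\sum F_{\omega_j}-\sum F_{\alpha_j}$.

\begin{prop}\label{prop:weight4}
The $\rho_{13}$-part of a form of weight $4$ is determined by $p,r,f_1,f_2,f_3$, and its $\rho_5$-part by $y,b_1$. We have $b_2=5y-4b_1$, and
\[
\begin{array}{c|rrrrr}
 & p & r & f_1 & f_2 & f_3\\ \hline
f_4 & 4 & -1 & 0 & -1 & -2\\
f_5 & -2 & -6 & -5 & 4 & 3\\
f_6 & 7 & -5 & 4 & -4 & 2\\
f_7 & 14 & -10 & -10 & -2 & -1\\
f_8 & 7 & -18 & 0 & 1 & -2\\
f_9 & 28 & -20 & 5 & 6 & -3\\
\tilde a_0(1) & -36 & 48 & 10 & 10 & 1\\
\tilde a_1(1) & 46 & -18 & -35 & 4 & 3\\
\tilde a_2(1) & -10 & -30 & 25 & -14 & -4
\end{array}
\]
where each row expresses its label as a linear combination of the column labels. If the $F_{\alpha_j}$ have no constant terms, then $a_j(1)=\tilde a_j(1)+30y+5b_1$.
\end{prop}

\begin{proof}
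Write either part of $F$ as $\eta^8\,\Xi\,P(J)$, using the $c=8$ tables, where $P$ is a vector of polynomials. If $P_j$ has maximal degree among the entries of $P$, then the $j$th coordinate has leading exponent $\Lambda_{jj}+\frac13-\deg P_j$. All $\Lambda_{jj}+\frac13$ are less than $1$. So $P$ is constant, and $P_j=0$ whenever $\Lambda_{jj}+\frac13<0$.

For $\rho_{13}$ this leaves columns $1,2,3,4,14$, with coefficients $p,-f_1,-f_2,f_3,r$. Rows $5$ to $10$ of $\Xi_1$ give $f_4,\dots,f_9$. Rows $1$ and $14$, with $\eta^8=q^{1/3}(1-8q+\cdots)$, give
\begin{align*}
a_0(1)-a_2(1)&=-26p+78r-15f_1+24f_2+5f_3,\\
a_1(1)-a_2(1)&=56p+12r-60f_1+18f_2+7f_3.
\end{align*}
These are equivalent to the last three rows of our table.

For $\rho_5$ we are left with columns $1,2$, with coefficients $y,-b_1$. Row $3$ gives $b_2$. Row $1$ gives $\sum F_{\omega_j}-\sum F_{\alpha_j}=y+(30b_1-60y)q+\cdots$. If the $F_{\alpha_j}$ have no constant terms, then $\sum F_{\omega_j}+\sum F_{\alpha_j}=yE_4$, and so $\sum_ja_j(1)=90y+15b_1$.
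\end{proof}

\begin{prop}\label{prop:weight6}
The coefficients of a cusp form of weight $6$ satisfy
\begin{align*}
f_5&=f_1-f_2-f_3+f_4, & \tilde a_0(1)&=-13(2f_1+3f_2+f_3+f_4),\\
f_6&=-2f_1+3f_2-2f_3+f_4, & b_2&=2b_1,\\
f_8&=-2f_2+4f_3-3f_4, & \textstyle\sum_ja_j(1)&=-75b_1.
\end{align*}
\end{prop}

\begin{proof}
Multiply columns of the $c=16$ tables by $\eta^{16}$. For $\rho_{13}$ we get the following forms of weight $8$, all with $f_1=\dots=f_4=0$.
\[
\begin{array}{c|c|rrrr|rrrr}
\text{column} & (a_0(0),a_1(0),a_2(0)) & f_5&f_6&f_7&f_8&f_9&f_{10}&f_{11}&f_{12}\\ \hline
9 & (0,0,0) & 0&0&0&-1&1&-1&-1&1\\
8 & (0,0,0) & 0&0&1&0&-1&2&-3&2\\
6 & (0,0,0) & -1&0&0&0&-3&4&-2&0\\
1 & (2/3,-1/3,-1/3) & 0&0&0&0&13&13&39&26
\end{array}
\]
The coefficient of $q$ in Lemma \ref{lem:pairing} now gives the relations for $f_5$, $f_6$, $f_8$ and $\tilde a_0(1)$.

For $\rho_5$, column $5$ has no constant terms and has $(b_1,b_2,b_3,b_4)=(0,0,\frac12,-1)$. Pairing with it gives $b_2=2b_1$. Column $1$ has constant terms $\frac16$ on each $\omega_j$ and $-\frac16$ on each $\alpha_j$, and has $(b_1,b_2,b_3,b_4)=(0,0,\frac{25}2,0)$. Pairing with it shows that the coefficient of $q$ in $\sum G_{\omega_j}-\sum G_{\alpha_j}$ is $-75b_2=-150b_1$. The function $\sum G_{\omega_j}+\sum G_{\alpha_j}$ is a cusp form of level one and weight $6$, so is zero. The last relation follows.
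\end{proof}

As a check on the tables, we have also obtained the $\rho_{13}$-relations of Proposition \ref{prop:weight6} from the $c=8$ table, using derivatives of forms of weight $4$ and products of $E_4$ with Eisenstein series of weight $2$. The $\rho_5$-relations agree with the newforms of level $5$ and weights $4$ and $6$.

\section{Character vectors}\label{sec:characters}

In this section and the next, $V$ has type $0$ and $c=8$. Then $h_{\min}=0$ and $\ceff=8$ by Lemma \ref{lem:growth}. Write $N_l$ for the weight $l/13$ subspace of $M_l$, and put
\[ n_l=\dim N_l,\qquad s=\dim(M_{\beta_1})_{1/5}. \]
For $F=\eta^8\chi$ we have $f_l=n_l$ when $1\le l\le12$, and $b_1=s$.

\begin{prop}\label{prop:twelve}
The ground state of $V$ is nondegenerate, $s\in\{0,1\}$, and one of the following holds.
\[
\begin{array}{c|ccc|ccc|c}
 & n_1&n_2&n_3&n_4&n_5&n_8&\dim V_1\\ \hline
\text{(i)} &0&0&1&2&1&5&3+5s\\
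\text{(ii)} &0&0&2&0&4&3&4+5s\\
\text{(iii)} &0&1&0&3&2&8&12+5s\\
\text{(iv)} &0&1&1&1&5&6&13+5s\\
\text{(v)} &1&1&1&1&0&6&23+5s\\
\text{(vi)} &1&2&0&2&1&9&32+5s
\end{array}
\]
\end{prop}

\begin{proof}
We have $a_0(0)=1$. Put $t_j=a_j(0)-1\ge-1$ for $j=1,2$. By \eqref{eq:rows} and $v_0+v_1+v_2=0$, the entries of $S\mathbf y\ge0$ with $e(l)=1,2$ read
\[ v_2t_1+v_0t_2\le0,\qquad v_0t_1+v_1t_2\le0. \]
So $\mu t_1\le t_2\le\nu t_1$, where $\mu\approx1.38$ and $\nu\approx0.27$. Hence $t_1=t_2=0$ or $t_1=t_2=-1$.

In the first case $p=r=0$. Then $f_4\ge0$ forces $f_2=f_3=0$, and $f_5\ge0$ forces $f_1=0$. The $\rho_{13}$-part of $F$ would vanish, but characters are nonzero. So $a_1(0)=a_2(0)=0$.

If some $F_{\alpha_j}$ had a constant term, then $y\le0$. Then $b_2=5y-4b_1\ge0$ forces $y=b_1=0$, and the $\rho_5$-part would vanish. Thus the ground state is nondegenerate, $(p,r,y)=(1,0,1)$, and $s\le1$.

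Proposition \ref{prop:weight4} now gives $\dim V_1=a_0(1)+8=2+5s+10n_1+10n_2+n_3$. It also shows that the following are all nonnegative:
\begin{gather*}
n_4=4-n_2-2n_3,\qquad n_5=-2-5n_1+4n_2+3n_3,\qquad n_6=7+4n_1-4n_2+2n_3,\\
n_7=14-10n_1-2n_2-n_3,\qquad a_2(1)=20+5s+25n_1-14n_2-4n_3 .
\end{gather*}
From $n_7$ we get $n_1\le1$. If $n_1=1$, then $n_4,n_5,n_7\ge0$ leave only (v) and (vi). If $n_1=0$, then $n_4,n_5,n_6\ge0$ leave (i)--(iv) and $(n_2,n_3)=(2,1)$. The last has $a_2(1)=5s-12<0$.
\end{proof}

The four vectors of \cite{GM} are those with $n_1=s=0$. The enumeration there sets the coordinates corresponding to $n_1$ and $s$ to zero, although the conformal weights $1/13$ and $1/5$ are permitted.

\section{End game}\label{sec:endgame}

Write $m_l$ for the trace form on $N_l$. Write $m_\beta$ for the trace form on $(M_{\beta_2})_{2/5}$, a space of dimension $5-4s$.

\begin{lem}\label{lem:identities}
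As bilinear forms on $V_1$,
\begin{align}
m_\beta&=\tfrac12(1-s)\,\kappa,\label{eq:A}\\
m_2+m_3-m_4+m_5&=\tfrac12(n_2+n_3-n_1-1)\,\kappa,\label{eq:B}\\
2m_2-4m_3+3m_4+m_8&=(2-n_3)\,\kappa,\label{eq:C}\\
K+39m_2+13m_3+13m_4&=\bigl(\tfrac52+\tfrac52s+3n_1+3n_2-n_3\bigr)\,\kappa.\label{eq:D}
\end{align}
\end{lem}

\begin{proof}
Since $n_1,s\le1$, the trace forms on $N_1$ and on $(M_{\beta_1})_{1/5}$ vanish. The cusp form $G$ of Lemma \ref{lem:G} therefore has coefficients
\[ f_l=m_l-\frac{l\,n_l}{52}\kappa,\qquad b_1=-\frac s{20}\kappa,\qquad b_2=m_\beta-\frac{5-4s}{10}\kappa,\qquad a_0(1)=K-\frac{\dim V_1-8}4\kappa . \]
Substitute these in Proposition \ref{prop:weight6}. The relation for $b_2$ gives \eqref{eq:A}. The relations for $f_5$ and $f_8$ give \eqref{eq:B} and \eqref{eq:C}, because
\begin{align*}
5n_5-n_1+2n_2+3n_3-4n_4&=26(n_2+n_3-n_1-1),\\
8n_8+4n_2-12n_3+12n_4&=52(2-n_3).
\end{align*}
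Finally $a_0(1)=-13(2f_1+3f_2+f_3+f_4)-25b_1$. This is \eqref{eq:D}, because
\[ (\dim V_1-8)+(2n_1+6n_2+3n_3+4n_4)+5s=10+10s+12n_1+12n_2-4n_3.\qedhere \]
\end{proof}

\begin{thm}\label{thm:main}
No strongly rational vertex operator algebra of central charge $8$ has the modular data of the centre of the extended Haagerup subfactor. Any strongly rational vertex operator algebra with this modular data has $c\in\{16,24,32,\dots\}$.
\end{thm}

\begin{proof}
The second statement follows from the first and Lemma \ref{lem:growth}. For the first we go through Proposition \ref{prop:twelve}, using Lemma \ref{lem:lie} throughout.

If $s=0$, then \eqref{eq:A} embeds $V_1$ in $\fso_5$, so $\dim V_1\le10$. Hence $s=1$ in cases (iii)--(vi).

\smallskip
\emph{Case (i).} Here $m_2=m_3=m_5=0$, so $m_4=0$ by \eqref{eq:B}. Then \eqref{eq:D} reads $K=\frac32\kappa$ if $s=0$, and $K=4\kappa$ if $s=1$. So $V_1$ is semisimple, of dimension $3$ or $8$ respectively. It would be $\fsl_2$ at level $8/3$ or $\fsl_3$ at level $3/2$, but levels are integers.

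\smallskip
\emph{Case (ii).} Here $m_2=m_4=0$, and
\[ m_3+m_5=\tfrac12\kappa,\qquad K+13m_3=\bigl(\tfrac12+\tfrac52s\bigr)\kappa. \]
Let $\fk$ be the kernel of the action on the $2$-dimensional space $N_3$. Then $\fk$ is semisimple, and it acts faithfully on the $4$-dimensional space $N_5$.

Suppose $s=1$. Then $\dim\fk\in\{6,8,9\}$, and each simple ideal has $2h^\vee=3k$. This excludes $\fsl_2$, so $\fk=\fsl_3$. But $\fsl_3$ has no faithful self-dual representation of dimension $4$.

Suppose $s=0$. Then $\dim\fk\in\{1,3,4\}$, so $\fk=\fsl_2$, at level $8$. Thus $V_1=\fk\oplus\bbC U$ with $U$ central and $\kappa(U,U)\ne0$. The coroot $H$ has $m_5(H,H)=\frac12\kappa(H,H)=8$. Hence $N_5$ is the sum of the adjoint and trivial representations of $\fk$. Now $U$ is a scalar on each summand, and the invariant form is nondegenerate on each, so $U$ acts on $N_5$ as zero. Evaluating our two identities on $(U,U)$ gives $m_3=\frac12\kappa$ and $13m_3=\frac12\kappa$. So $\kappa(U,U)=0$, a contradiction.

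\smallskip
\emph{Case (iii).} Here $\dim V_1=17$ and $m_2=m_3=0$. By \eqref{eq:B} and \eqref{eq:D}, $m_4=m_5$ and $K+13m_5=8\kappa$. The kernel $\fk$ of the action on the $2$-dimensional space $N_5$ is semisimple of dimension $14$, $16$ or $17$, and each simple ideal has $h^\vee=4k$.

The only simple Lie algebras of dimension at most $17$ with $4\mid h^\vee$ are $\mathfrak g_2$ and $\fsl_4$, of dimensions $14$ and $15$. So $\fk=\mathfrak g_2$, and the complementary ideal is an $\fsl_2$ acting irreducibly on $N_5$. Evaluating $K+13m_5=8\kappa$ on its coroot gives $8+26=16k$, which has no integer solution.

\smallskip
\emph{Case (iv).} Here $m_2=m_3=m_4=0$, so $m_5=\frac12\kappa$ by \eqref{eq:B}. Then $V_1$ embeds in $\fso_5$, but $\dim V_1=18$.

\smallskip
\emph{Case (v).} Again $m_2=m_3=m_4=0$, so $m_8=\kappa$ by \eqref{eq:C}. Then $V_1$ embeds in $\fso_6$ or $\fsp_6$, and so has dimension at most $21$. But $\dim V_1=28$.

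\smallskip
\emph{Case (vi).} Here $m_3=m_5=0$, so $m_2=m_4$ by \eqref{eq:B}. The other two identities become
\[ 5m_2+m_8=2\kappa,\qquad K+52m_2=14\kappa. \]
Let $\fk$ be the kernel of the action on the $9$-dimensional space $N_8$. On $\fk\times V_1$ we get $K=-\frac{34}5\kappa$, so $\fk=0$. Then $V_1$ embeds in $\fso_9$, which has dimension $36$. But $\dim V_1=37$.
\end{proof}

\section{The Galois conjugates}\label{sec:galois}

In types $1$ and $2$ the vacuum module is not the one of least weight, and we need a few more coefficients. They are supplied by the Hecke operators of Appendix \ref{app:hecke}.

\begin{thm}\label{thm:galois}
Let $V$ have type $1$ or $2$, with $\ceff=8$ and nondegenerate ground state. Then $V$ has type $1$ and $c=-16$. Its character vector is uniquely determined, with vacuum component
\[ q^{2/3}(1+16q+87q^2+\cdots), \]
and $V_1\cong\fsl_4\oplus\bbC$ with $\fsl_4$ at level $1$.
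\end{thm}

\begin{proof}
Let $F=\eta^8\Sigma_d\chi$. Its only nonzero constant term is $a_d(0)=1$. So $y=1$, and $b_2\ge0$ gives $b_1\in\{0,1\}$. Since $\dim V_0=1$, the first nonzero coefficient of $F_{\omega_{2d}}$ must be $1$. By Lemma \ref{lem:sum},
\begin{equation}\label{eq:higher}
a_j(2)=\tilde a_j(2)+295-20b_1,\qquad a_j(3)=\tilde a_j(3)+890+10b_1 .
\end{equation}
We record a $\rho_{13}$-part by its parameters $(p,r,f_1,f_2,f_3)$.

\smallskip
\emph{Type $2$.} Here $p=r=-1$. The signs in $\Sigma_2$ give $f_1\ge0$ and $f_2,f_3,f_4\le0$. The vacuum component has
\[ a_1(1)=2+5b_1-35f_1+4f_2+3f_3\in\{0,1\}. \]
So $f_1=0$, $b_1=1$, and $(f_2,f_3)$ is $(0,-2)$ or $(-1,-1)$. The first has $f_4=1$, which is not allowed.

The second has $a_1(1)=0$ and $(f_4,f_6,f_9)=(0,0,-11)$. By \eqref{eq:T4}, the forms $F^{(2)}$ and $F^{(3)}$ have parameters $(1,8,-1,0,0)$ and $(1,27,-1,0,11)$. Then \eqref{eq:shift} and Proposition \ref{prop:weight4} give $\tilde a_1(2)=-275$ and $\tilde a_1(3)=-889$. By \eqref{eq:higher}, $F_{\omega_1}=11q^3+\cdots$, which is not allowed either.

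\smallskip
\emph{Type $1$.} Here $(p,r)=(0,1)$. The signs in $\Sigma_1$ give $f_1\le0$ and $f_2,f_3\ge0$. The vacuum component has
\[ a_2(1)=5b_1+25f_1-14f_2-4f_3\in\{0,1\}. \]
So $f_1=f_2=0$, and either $b_1=f_3=0$ or $b_1=f_3=1$.

If $b_1=f_3=0$, then $a_2(1)=0$ and $F^{(2)}$ has parameters $(7,-1,0,1,5)$. Thus $\tilde a_2(2)=-285$ and $F_{\omega_2}=10q^2+\cdots$, which is not allowed.

So $b_1=f_3=1$, and this determines $F$. We have $a_2(1)=1$ and $(f_4,f_6,f_9)=(-3,-3,-23)$. The forms $F^{(2)}$ and $F^{(3)}$ have parameters $(7,-1,0,3,3)$ and $(26,-1,1,3,23)$. Thus $\tilde a_2(2)=-267$ and $\tilde a_2(3)=-921$, and
\[ F_{\omega_2}=q+8q^2-21q^3+\cdots. \]
Dividing by $\eta^8$ gives the stated vacuum character, and $c=-16$.

\smallskip
It remains to identify the $16$-dimensional Lie algebra $V_1$. Let $m$ be the trace form on the lowest weight space of $M_4$, which has dimension $3$. The lowest weight spaces of $M_3$ and $M_{\beta_1}$ have dimension $1$. So the cusp form $G$ of Lemma \ref{lem:G} has
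\[ f_1=f_2=0,\qquad f_3=-\tfrac3{52}\kappa,\qquad f_4=\tfrac3{13}\kappa-m,\qquad b_1=-\tfrac1{20}\kappa,\qquad a_2(2)=K-4\kappa. \]
By \eqref{eq:shift}, \eqref{eq:T6} and Proposition \ref{prop:weight6}, this form satisfies
\[ \tilde a_2(2)=-13(-3f_4-f_6-f_8)=26f_3+13f_4. \]
By Lemma \ref{lem:sum}, $a_2(2)=\tilde a_2(2)-50b_1$. Together these give
\[ K+13m=8\kappa. \]
The kernel of the action on our $3$-dimensional space is thus semisimple of dimension $13$, $15$ or $16$, and each simple ideal has $h^\vee=4k$. As in case (iii) above, the only possibility is $\fsl_4$ at level $1$.
\end{proof}

The identity $K+13m=8\kappa$ also shows that the centre of $V_1$ acts on this $3$-dimensional space with charges $0,\pm\mu$, where $\mu$ has norm $4/13$. This is the minimal norm in the dual of the lattice $A_352[1,\frac14]$, whose root system is $A_3$. That lattice appears in \cite{GM} in connection with both the Haagerup and the extended Haagerup characters. This suggests looking for the candidate as an extension of that lattice theory by a commutant of central charge $-20$. We have not been able to construct such a commutant.

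\appendix
\section{Hecke operators}\label{app:hecke}

Extend $\varsigma$ to integers prime to $13$ by periodicity. Coefficients with non-integral index are taken to be zero.

\begin{lem}\label{lem:hecke}
Let $F$ be a form of weight $w$, and let $\ell\in\{2,3\}$. There is a form $F^{(\ell)}$ of weight $w$, equal to its own $\rho_{13}$-part, with
\[ \varsigma_Nf^{(\ell)}_N=\varsigma_{\ell N}f_{\ell N}+\ell^{w-1}\varsigma_{N/\ell}f_{N/\ell},\qquad \tilde a^{(\ell)}_j(n)=\tilde a_{j-1}(\ell n)+\ell^{w-1}\tilde a_{j+1}(n/\ell). \]
\end{lem}

\begin{proof}
We use standard facts about twists, Hecke operators and the Fricke involution \cite{Miy}. Let $\psi(l)=\xi_3^{2-e(l)}$. This is the cubic character mod $13$ with $\psi(2)=\psi(3)=\xi_3$.

Put $W_\pm=\sum_j\xi_3^{\pm j}F_{\omega_j}$. These depend only on the $\rho_{13}$-part of $F$. They are fixed by $T$, and diagonal matrices act through Galois permutations, which cycle the $\omega_j$. So $W_\pm\in M_w(\Gamma_0(13),\psi_\pm)$, where $\psi_+$ and $\psi_-$ are the two cubic characters in some order. As $\rho_{13}$ is irreducible of dimension $14=[SL(2,\bbZ):\Gamma_0(13)]$, it is induced from either character. Thus each map $F\mapsto W_\pm$ identifies $\rho_{13}$-parts with $M_w(\Gamma_0(13),\psi_\pm)$.

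Let $W_\pm^*$ be the Fricke transform of $W_\pm$, which has character $\overline{\psi}_\pm$. By \eqref{eq:rows}, for $13\nmid N$ its $N$th coefficient is
\[ C_\pm\,\psi(N)^{\pm1}\varsigma_Nf_N \]
for a nonzero constant $C_\pm$. Away from multiples of $13$, $W_+^*$ is therefore proportional to the twist of $W_-^*$ by $\psi^2$. Comparing characters gives $\overline\psi_+=\psi_+\psi^4$, so $\psi_\pm=\psi^{\pm1}$.

Now set $W'_\pm=\psi(\ell)^{\pm1}T_\ell W_\pm$. Its Fricke transform is $\psi(\ell)^{\pm2}T_\ell W^*_\pm$. For $13\nmid N$, the $N$th coefficient of this is
\[ C_\pm\,\psi(N)^{\pm1}\bigl(\varsigma_{\ell N}f_{\ell N}+\ell^{w-1}\varsigma_{N/\ell}f_{N/\ell}\bigr). \]
So the forms corresponding to $W_+'$ and $W_-'$ have the same components $1,\dots,12$. By irreducibility they coincide, and we call this form $F^{(\ell)}$. Writing $W_\pm(n)$ for the $n$th coefficient of $W_\pm$, we have
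\[ W'_\pm(n)=\xi_3^{\pm1}W_\pm(\ell n)+\xi_3^{\mp1}\ell^{w-1}W_\pm(n/\ell), \]
which is the second formula.
\end{proof}

In particular
\begin{equation}\label{eq:shift}
\tilde a_j(\ell)=\tilde a^{(\ell)}_{j+1}(1).
\end{equation}
In weight $4$, the parameters $(p,r,f_1,f_2,f_3)$ of the new forms are
\begin{equation}\label{eq:T4}
\begin{aligned}
F^{(2)}&:\ (7r-8p,\ -7p-r,\ f_2,\ 8f_1-f_4,\ -f_6),\\
F^{(3)}&:\ (26r-27p,\ -26p-r,\ f_3,\ -f_6,\ 27f_1-f_9).
\end{aligned}
\end{equation}
If $G$ is a cusp form of weight $6$, then so is $G^{(2)}$, and its coefficients $(f_1,f_2,f_3,f_4)$ are
\begin{equation}\label{eq:T6}
(f_2,\ 32f_1-f_4,\ -f_6,\ -f_8-32f_2).
\end{equation}

\begin{lem}\label{lem:sum}
If $F$ has weight $4$ and the $F_{\alpha_j}$ have no constant terms, then
\[ \sum_jF_{\omega_j}=y(1+90q+885q^2+2670q^3)+15b_1(q-4q^2+2q^3)+O(q^4). \]
If $G$ is a cusp form of weight $6$, then $\sum_jG_{\omega_j}=-75b_1(q+2q^2)+O(q^3)$.
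\end{lem}

\begin{proof}
These sums have no $\rho_{13}$-part, and are fixed by $T$ and by the Galois permutations. So they are modular forms for $\Gamma_0(5)$.

In weight $4$ that space is spanned by $E_4(\tau)$, $E_4(5\tau)$ and $\eta(\tau)^4\eta(5\tau)^4=q-4q^2+2q^3+\cdots$. Our sum has constant term $y$. By \eqref{eq:rows}, its transform under $\tau\mapsto-1/\tau$ has constant term $2y/5$. Its coefficient of $q$ is $90y+15b_1$. Hence it equals
\[ \frac y{208}\bigl(83E_4(\tau)+125E_4(5\tau)\bigr)+\Bigl(15b_1-\frac{75}{13}y\Bigr)\eta(\tau)^4\eta(5\tau)^4, \]
which has the stated expansion.

In weight $6$ the cusp forms for $\Gamma_0(5)$ are the multiples of $q+2q^2-4q^3+\cdots$, and Proposition \ref{prop:weight6} gives the multiple.
\end{proof}

\end{document}
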